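\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\mathchar'26\mkern-12mu d}}
\newcommand{\R}{\mathbb R}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\fp}{\operatorname{fp}\!\int}
\newcommand{\rem}{{\rm rem}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\OP}{OP}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[The basic zeta coefficient]{A short proof of the formula for the
basic zeta coefficient on manifolds with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{35S15, 58J42}

\begin{document}

\begin{abstract}
Let $B=P_++G$ belong to the Boutet de Monvel calculus on a compact manifold
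with boundary, and let $P_{1,T}$ be an elliptic differential boundary problem
with a spectral cut. For $P_1$ of even order, Grubb expressed the constant term
of $\Tr(BP_{1,T}^{-s})$ at $s=0$ as a sum of five terms, made of finite-part
integrals and of residues involving $\log P_{1,T}$. We derive all five terms,
and the underlying resolvent trace expansion, from one change of variables. The
proof needs no model operator, Laguerre expansion, regularity calculus or trace
defect formula. It applies to $P_1$ of odd order as well.
\end{abstract}

\maketitle

\section*{Introduction}

Zeta functions are a standard means of assigning a trace to an operator that is
not trace-class. Let $A$ be a classical pseudodifferential operator ($\psi$do)
on a closed manifold, and let $P_1$ be elliptic of order $m>0$ with a spectral
cut. Then $\Tr(AP_1^{-s})$ has at most a simple pole at $s=0$, whose coefficient
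is $1/m$ times the noncommutative residue of Wodzicki \cite{W} and Guillemin
\cite{Gu}. The constant term extends the canonical trace of Kontsevich and Vishik
\cite{KV}. Paycha and Scott \cite{PS} wrote it, in local coordinates, as a
finite-part integral of the symbol of $A$ plus a residue-type integral of the
symbol of $A\log P_1$. Grubb \cite{G4} rederived this from the resolvent.

When there is a boundary, $A$ becomes an operator $B=P_++G$ from the calculus of
Boutet de Monvel \cite{B}, and $P_1$ becomes the realization $P_{1,T}$ of a
differential boundary problem. The residue of $B$ is due to Fedosov, Golse,
Leichtnam and Schrohe \cite{FGLS}. Grubb and Schrohe identified it with the pole
coefficient for certain second-order Dirichlet problems \cite{GSc1}, and found
the constant term modulo local terms \cite{GSc2}. Grubb \cite{G3} proved a trace
defect formula describing the dependence on $P_1$. In \cite[Theorem 1.3]{G5} she
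then determined the constant term itself, for even $m$.

The proof in \cite{G5}, which is the only one known to us, has several stages.
First $P_1$ is taken to be the flat Laplacian in a chart. The hardest term is
computed by expanding $G$ in Laguerre functions and treating the diagonal and
off-diagonal parts by different methods. The local terms are handled by the
calculus of symbols with finite regularity from \cite{G1,G3}. The trace defect
formula then leads to general second-order $P_1$, and a further argument to
even $m$.

In this paper we treat a general $P_1$ from the start. If $f(\xi,\lambda)$ is
homogeneous of degree $-m-d$ in $(\xi,|\lambda|^{1/m})$, $\xi\in\R^d$, then
\[
\int_{|\xi|\ge1}f(\xi,-t)\,d\xi
=\frac1{mt}\int_0^t\int_{|\omega|=1}f(\omega,-u)\,dS(\omega)\,du .
\]
If $f(\omega,-u)$ behaves like $c(\omega)/u$ at infinity, the right-hand side
displays both the logarithmic term and the constant term. The constant is a
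residue of a logarithm, because $\log z=\int_0^\infty((1+u)^{-1}-(z+u)^{-1})\,du$.
For the boundary terms we use this identity after taking the normal trace. It
requires only the first term in the behavior of $f$ as $\lambda\to\infty$, and
only for bounded $\xi$. Remainders can be pushed to arbitrarily low order, so any
fixed loss of powers of $\xi$ is harmless. Hence no sharp estimates jointly in
$\xi$ and $\lambda$ are needed for the composed operators, and crude norm
estimates in the normal variable suffice.

Several ingredients have earlier sources. The five-term decomposition, the
definitions of the residues, and the splitting of $P$ in Section 5 are from
\cite{G5}. The trace formula (1.6) is used in \cite{GSc1,G5}. The change of
variables appears in \cite[Lemmas 1.2 and 1.3]{G3} in the case $c=0$, and in
\cite{G4} for the symbol $(|\xi|^m-\lambda)^{-1}$. Lemma 2.1, which covers both
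cases, is an elementary relative of the expansion lemmas in \cite{BS,GS,L}. Limits
of symbols at $\lambda=\infty$ are used systematically in \cite{GS,Se}, and norms
in the normal variable in \cite{G2}. As input we take only the Boutet de Monvel
calculus and the classical structure of the resolvent, stated as (I) and (II)
below.

\subsection*{Plan of the paper}
Section 1 fixes the notation, defines the residues and states the theorem.
Section 2 contains the scaling lemma and its version for products of symbols.
Sections 3--5 apply it to the five terms. Section 6 collects the results and
passes to the zeta function.

\section{The setting and the main theorem}

Let $X$ be a compact $C^\infty$ manifold of dimension $n\ge2$ with boundary $X'$,
embedded in a closed $n$-dimensional manifold $\widetilde X$. Operators act in a
vector bundle over $\widetilde X$, or in its restriction to $X$. Let $B=P_++G$
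have order $\sigma$. Here $P$ is a classical $\psi$do on $\widetilde X$ satisfying
the transmission condition, $P_+=r^+Pe^+$ is its truncation to $X$, and $G$ is a
polyhomogeneous singular Green operator (s.g.o.) of class $0$. The order $\sigma$
is an integer if $P\neq0$, and any real number if $P=0$.

Let $P_1$ be a differential operator of order $m\ge1$ on $\widetilde X$, with
principal symbol $p_1^0$, and let $T$ be a differential trace operator. We assume
that $P_1-\lambda$ on $\widetilde X$ and $\{P_1-\lambda,T\}$ on $X$ are
parameter-elliptic for $\lambda$ in an open sector $V$ around
$\R_-=\,]-\infty,0[$. We also assume that neither $P_1$ nor the realization
$P_{1,T}$ has eigenvalues on $\R_-$. Write
\[
Q_\lambda=(P_1-\lambda)^{-1},\qquad
R_\lambda=(P_{1,T}-\lambda)^{-1}=Q_{\lambda,+}+G_\lambda .
\]
With $L(P,Q)=(PQ)_+-P_+Q_+$ we have
\[
BR_\lambda=(PQ_\lambda)_+-L(P,Q_\lambda)+GQ_{\lambda,+}+P_+G_\lambda+GG_\lambda .
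\tag{1.1}
\]

We put $\mu=|\lambda|^{1/m}$ and $F^{(N)}=\partial_\lambda^{N-1}F/(N-1)!$, so that
$R_\lambda^{(N)}=R_\lambda^N$. All estimates are uniform on closed subsectors of
$V$. Thus, by Cauchy's inequalities, $O$-terms that are holomorphic in $\lambda$
may be differentiated. On $\R^d$, the measures $\dd\xi$ and $\dd S$ are
$(2\pi)^{-d}$ times Lebesgue measure and surface measure. We write
$\ang\xi=(1+|\xi|^2)^{1/2}$, and $\tr$ is the fiber trace. The finite part
$\fp c\,\dd\xi$ is the constant term in the expansion of
$\int_{|\xi|\le R}c\,\dd\xi$ in powers of $R$ and $\log R$.

\begin{definition}
A family $M_\lambda$ has a \emph{basic expansion} if there are constants
$l_{-1}=l_{-1}(M_\lambda)$, $l_0=l_0(M_\lambda)$ and $\delta>0$ such that, for
every positive integer $N>(\sigma+n)/m$ and $\lambda\to\infty$ in $V$,
\[
\Tr M_\lambda^{(N)}=\sum_{0\le j<\sigma+n}C_{N,j}(-\lambda)^{\frac{\sigma+n-j}m-N}
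+\Bigl[\frac{l_{-1}\log(-\lambda)+l_0}{-\lambda}\Bigr]^{(N)}
+O(|\lambda|^{-N-\delta}).
\tag{1.2}
\]
The middle term equals $(-\lambda)^{-N}(l_{-1}\log(-\lambda)+l_0-\alpha_Nl_{-1})$,
where $\alpha_N=\sum_{1\le j<N}1/j$.
\end{definition}

The \emph{basic zeta coefficient} $C_0(B,P_{1,T})$ is defined by the Laurent
expansion
\[
\Tr(BP_{1,T}^{-s})=C_{-1}(B,P_{1,T})s^{-1}+C_0(B,P_{1,T})-\Tr(B\Pi_0)+O(s),
\tag{1.3}
\]
where $\Pi_0$ is the generalized eigenprojection of $P_{1,T}$ at $0$. The
coefficients $C_{-1}(B,P_{1,+})$ and $C_0(B,P_{1,+})$ are defined in the same way
from $\Tr(B(P_1^{-s})_+)$ and $\Pi_0(P_1)_+$.

\subsection*{Local coordinates}
Take a partition of unity $\{\psi_i\}$ on $\widetilde X$ so fine that any two
supports lie in a common, possibly disconnected, trivializing chart in which $X$
is given by $x_n\ge0$. Then $P=\sum\psi_iP\psi_j$ and $G=\sum\psi_iG\psi_j$. An
expression \emph{calculated in local coordinates} is the sum of its values for
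these pieces. By linearity we may consider one piece, again called $P$ and $G$.
Choose a cutoff $\chi$ supported in the chart and equal to $1$ near the two
supports. By cyclicity of the trace, we can replace $Q_\lambda$ and $G_\lambda$
by $\chi Q_\lambda\chi$ and $\chi G_\lambda\chi$ in all five terms. We now work on
$\R^n$, with $x=(x',x_n)$.

An s.g.o.\ of class $0$ is a $\psi$do in $x'$ whose symbol is an integral operator
on $\R_+$, with kernel $\tilde g(x',x_n,y_n,\xi')$, the symbol-kernel. We allow
$\tilde g$ to depend on $\lambda$, and say that it has \emph{order $\varrho$} if,
for all indices,
\[
|x_n^ky_n^l\partial_{x_n}^{k'}\partial_{y_n}^{l'}\partial_{x'}^\beta
\partial_{\xi'}^\alpha\partial_\lambda^i\tilde g|
\lesssim\kappa^{\varrho+1-k+k'-l+l'-|\alpha|-mi}.
\tag{1.4}
\]
It is polyhomogeneous, $\tilde g\sim\sum_{j\ge0}\tilde g_{\varrho-j}$, if
$\tilde g-\sum_{j<J}\tilde g_{\varrho-j}$ has order $\varrho-J$ for every $J$ and
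\[
\tilde g_{\varrho-j}(x',x_n/r,y_n/r,r\xi',r^m\lambda)
=r^{\varrho-j+1}\tilde g_{\varrho-j}(x',x_n,y_n,\xi',\lambda).
\]
For an ordinary s.g.o.\ there is no $\lambda$, $\kappa=\ang{\xi'}$, and the
homogeneity holds for $r\ge1$, $|\xi'|\ge1$. For a \emph{parametric} s.g.o.,
$\kappa=|\xi'|+\mu$ and everything is holomorphic in $\lambda$. Its remainders are
considered for large $\lambda\in V$, while its terms are homogeneous and satisfy
(1.4) for all $\xi'\in\R^{n-1}$ and $\lambda\in V$.

Multiplication by $y_n^\nu$ lowers the order by $\nu$. We regard the resulting
series as one of the original order whose first $\nu$ terms vanish. Define the
normal trace and the diagonal value of the symbol by
\[
\tr_n\tilde g=\int_0^\infty\tilde g(x',x_n,x_n,\xi')\,dx_n,\qquad
\underline{\tilde g}=\iint_{x_n,y_n>0}e^{-i(x_n-y_n)\xi_n}\tilde g\,dx_ndy_n .
\]
With norms taken in $(x_n,y_n)$, (1.4) gives
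\[
\|\tilde g\|_{L_\infty}\lesssim\kappa^{\varrho+1},\quad
\|\tilde g\|_{L_1}\lesssim\kappa^{\varrho-1},\quad
|\tr_n\tilde g|\lesssim\kappa^{\varrho},\quad
|\underline{\tilde g}|\lesssim\frac{\kappa^{\varrho+1}}{(\kappa+|\xi_n|)^{2}} .
\tag{1.5}
\]
For the last estimate, when $|\xi_n|\ge\kappa$, integrate by parts once in each
variable. Note that $\underline{\tilde g}$ is the Fourier transform of the
continuous function $w\mapsto\int\tilde g(x_n+w,x_n)\,dx_n$, with $\tilde g$
extended by zero. Hence Parseval's formula gives, for $r\in L_2(\R)$,
\[
\tr\tr_n(\tilde g\circ r(D_n)_+)=\tr\tr_n(r(D_n)_+\circ\tilde g)
=\int_\R\tr(\underline{\tilde g}\,r)\,\dd\xi_n .
\tag{1.6}
\]
By Fourier inversion, (1.6) also holds for constant $r$.

We use the following standard facts.

\medskip\noindent
\textbf{(I) The calculus} (\cite{B}, \cite[Ch.~1--2]{G1}).
The transmission condition on the symbol $p\sim\sum_{i\le\sigma}p_i$ of $P$ reads
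\[
\partial_x^\beta\partial_{\xi'}^\alpha p_i(x',0,0,-1)
=(-1)^{i-|\alpha|}\partial_x^\beta\partial_{\xi'}^\alpha p_i(x',0,0,1).
\tag{1.7}
\]
Under it, $P_+$ is bounded from $H^s(\R^n_+)$ to $H^{s-\sigma}(\R^n_+)$ for
$s\ge0$, as is $G$. Let $\mathcal J$ be the reflection in $x_n$, and put
$G^+(P)=r^+Pe^-\mathcal J$ and $G^-(Q)=\mathcal Jr^-Qe^+$. Then $G^+(P)$ is an
s.g.o.\ of order $\sigma$ and class $0$, and $L(P,Q_\lambda)=G^+(P)G^-(Q_\lambda)$.
For $N>(\sigma+n)/m$, the five terms of $BR_\lambda^N$ are trace-class operators in
the calculus, and each trace is the integral of the fiber trace of the kernel over
the diagonal. For the last four, which are s.g.o.s, this integral is
$\iint\tr\tr_n(\cdot)\,\dd\xi'dx'$ applied to the symbol-kernel. When we cut these
operators into further pieces, $\Tr$ always means the integral over the diagonal.

\medskip\noindent
\textbf{(II) The resolvent} (\cite{S}, \cite[Sect.~2.7 and 3.3]{G1}).
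The symbol $q$ of $\chi Q_\lambda\chi$ has an expansion in terms $q_{-m-k}$, with
$q_{-m}=\chi^2(p_1^0-\lambda)^{-1}$. The $q_{-m-k}$ are holomorphic in $\lambda$,
and smooth and homogeneous of degree $-m-k$ for $(\xi,\lambda)\ne0$. Here and
below, homogeneity refers to $(\xi,\lambda)\mapsto(r\xi,r^m\lambda)$. For large
$\lambda\in V$ and all $J\ge0$,
\[
\Bigl|\partial_x^\beta\partial_\xi^\alpha\partial_\lambda^i
\Bigl(q-\sum_{k<J}q_{-m-k}\Bigr)\Bigr|
\lesssim(|\xi|+\mu)^{-m-J-|\alpha|-mi}.
\tag{1.8}
\]
The operators $\chi G_\lambda\chi$ and $G^-(\chi Q_\lambda\chi)$ are
polyhomogeneous parametric s.g.o.s of order $-m$ and class $0$. Also,
$R_\lambda^N$ and $Q_{\lambda,+}^N$ have norm $O(\mu^{s-mN})$ from $L_2(X)$ to
$H^s(X)$ for $0\le s\le mN$.

\medskip
We denote the symbol-kernels of $G$, $G^+(P)$, $\chi G_\lambda\chi$ and
$G^-(\chi Q_\lambda\chi)$ by $\tilde g$, $\tilde g^+$, $\tilde h$ and $\tilde h^-$.

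\subsection*{Logarithms and residues}
Let $b$ be one of $q$, $\tilde h$, $\tilde h^-$. Put $b_\infty=\chi^2$ in the first
case and $b_\infty=0$ in the other two. For $|\xi|\ge1$, respectively $|\xi'|\ge1$
and $x_n+y_n>0$, set
\[
b^{\log}_{-k}=\int_0^\infty\Bigl(\delta_{k0}\frac{b_\infty}{1+t}
-b_{-m-k}\big|_{\lambda=-t}\Bigr)dt .
\tag{1.9}
\]
Then $q^{\log}_0=\chi^2\log p_1^0$. Every other term equals
$\frac i{2\pi}\int_{\mathcal C}\log\lambda\;b_{-m-k}\,d\lambda$, with $\mathcal C$ a
loop around $\overline\R_-$, as one sees by collapsing the loop onto the cut. So
where $\chi=1$, these are the terms in the symbol of $\log P_1$ and in the
symbol-kernels of $G_1^{\log}$ and $G^-(\log P_1)$. Here $G_1^{\log}$ is the
singular Green part of $\log P_{1,T}$; see \cite[Sect.~2]{GG}.

Traces of products are given by the following pairings; in $\tau_3$, $u$ is a
polynomial in $\xi_n$.
\[
\begin{aligned}
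\tau_0(u,v)&=\tr uv, &
\tau_1(u,v)&=\iint_{x_n,y_n>0}\tr u(x_n,y_n)v(y_n,x_n)\,dx_ndy_n,\\
\tau_2(u,v)&=\int_\R\tr u(\xi_n)v(\xi_n)\,\dd\xi_n, &
\tau_3(u,v)&=\tr\tr_n\bigl(u(D_{x_n})v\bigr).
\end{aligned}
\]
For series $\sum a_{\sigma-j}$ and $\sum b_{-k}$ in variables $x,\xi\in\R^d$, the
residue density of the composition is
\[
\res_\tau(a,b)=\sum_{j+k+|\alpha|=\sigma+d}\frac1{\alpha!}
\int_{|\xi|=1}\tau(\partial_\xi^\alpha a_{\sigma-j},D_x^\alpha b_{-k})\,\dd S(\xi).
\tag{1.10}
\]
The sum is empty if $\sigma+d$ is not a nonnegative integer. For $\tau_0$ we have
$d=n$. For the other pairings, $d=n-1$ and the variables are $x',\xi'$.

We write Taylor's formula at the boundary as
\[
u(x,\xi)=\sum_{\nu<K}x_n^\nu u^{[\nu]}(x',\xi)+x_n^Ku^{\rem}(x,\xi).
\]
The derivatives of $u^{\rem}$ are bounded by suprema in $x_n$ of derivatives of
$u$. Each $p^{[\nu]}$ is the sum of a polynomial $p^{[\nu]\prime}$ in $\xi$ and a
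symbol $p^{[\nu]\prime\prime}$ that is $O(\xi_n^{-1})$; this is shown in Section 5.
The residue densities are
\[
\begin{aligned}
\res_{x,0}(P\log P_1)&=\res_{\tau_0}(p,q^{\log}),\\
\res_{x'}\tr_nL(P,\log P_1)&=\res_{\tau_1}\bigl(\tilde g^+,(\tilde h^-)^{\log}\bigr),\\
\res_{x',0}\tr_n'(G(\log P_1)_+)&=\textstyle\sum_\nu
 \res_{\tau_2}\bigl(\underline{\tilde gy_n^\nu},(q^{\log})^{[\nu]}\bigr),\\
\res_{x'}(P_+G_1^{\log})&=\textstyle\sum_\nu\bigl[
 \res_{\tau_3}(p^{[\nu]\prime},\tilde h^{\log}y_n^\nu)
 +\res_{\tau_2}(p^{[\nu]\prime\prime},\underline{\tilde h^{\log}y_n^\nu})\bigr],\\
\res_{x'}\tr_n(GG_1^{\log})&=\res_{\tau_1}(\tilde g,\tilde h^{\log}).
\end{aligned}
\tag{1.11}
\]
The sums are finite, and the convergence of the integrals is established in the
proofs. The cutoff $\chi$ has no effect on (1.11), since the homogeneous terms of
the left factors are supported where $\chi=1$ identically nearby.

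These are the definitions of \cite[(1.17), (3.39), (4.44), (5.5), (5.11)]{G5},
with the composition rules written out. The pairing $\tau_2$ is the extended
normal trace $\tr_n'$ of \cite[Definition 4.6]{G5}. By (1.6), it is the ordinary
normal trace on symbols of order $\le0$ with the transmission property. The index
$0$ in $\res_{x,0}$ and $\res_{x',0}$ means that the term containing $\log|\xi|$,
respectively $\log|\xi'|$, is omitted. This is automatic on the unit sphere.

We write $\res L(P,\log P_1)$, $\res(P_+G_1^{\log})$ and $\res(GG_1^{\log})$ for
the integrals over $x'$ of the second, fourth and fifth densities. Finally,
\[
\TR_xP=\fp\tr p\,\dd\xi,\qquad \TR_{x'}\tr_nG=\fp\tr\tr_n\tilde g\,\dd\xi',
\]
and the noncommutative residue of \cite{FGLS} is
$\res B=\int_X\res_xP\,dx+\int_{X'}\res_{x'}\tr_nG\,dx'$, where
\[
\res_xP=\int_{|\xi|=1}\tr p_{-n}\,\dd S,\qquad
\res_{x'}\tr_nG=\int_{|\xi'|=1}\tr\tr_n\tilde g_{1-n}\,\dd S .
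\]

\begin{theorem}[Grubb \cite{G5} for even $m$]
Let $m\ge1$. Each of the five terms in {\rm(1.1)} has a basic expansion. The zeta
functions have Laurent expansions {\rm(1.3)} with
$C_{-1}(B,P_{1,T})=C_{-1}(B,P_{1,+})=\frac1m\res B$, and, calculated in local
coordinates,
\[
\begin{aligned}
C_0(B,P_{1,T})={}&\int_X\bigl[\TR_xP-\tfrac1m\res_{x,0}(P\log P_1)\bigr]dx
+\tfrac1m\res L(P,\log P_1)\\
&+\int_{X'}\bigl[\TR_{x'}\tr_nG-\tfrac1m\res_{x',0}\tr_n'(G(\log P_1)_+)\bigr]dx'\\
&-\tfrac1m\res(P_+G_1^{\log})-\tfrac1m\res(GG_1^{\log}).
\end{aligned}
\tag{1.12}
\]
The five terms in {\rm(1.12)} are the coefficients $l_0$ of the five terms in
{\rm(1.1)}, so each is independent of the localization. The sum of the first
three is $C_0(B,P_{1,+})$.
\end{theorem}

The condition $n\ge2$ is implicit in the formula, whose boundary residues are
integrals over the unit sphere of $\R^{n-1}$. For $B=I$ and the Dirichlet
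Laplacian on an interval, that sphere is empty, whereas $C_0=-\frac12$.

\section{A scaling lemma and its use for products}

Throughout this section $0<\delta<1$.

\begin{lemma}
Let $f(\xi,\lambda)$ be continuous on $\R^d\times V$, $d\ge1$, holomorphic in
$\lambda$, and homogeneous of degree $\varrho-m$ for $|\xi|\ge1$. Suppose that its
$\lambda$-derivatives of all orders $\ge0$ are bounded on $|\xi|=1$ as
$\lambda\to0$, and that, locally uniformly in $\xi$,
\[
f(\xi,\lambda)=(-\lambda)^{-1}c(\xi)+O(|\lambda|^{-1-\delta})
\quad\text{as }\lambda\to\infty .
\tag{2.1}
\]
Put $z=(\varrho+d)/m$. Then for positive integers $N>z$, and some $\delta'>0$,
\[
\int f^{(N)}\dd\xi=C(-\lambda)^{z-N}
+\Bigl[\frac{l_{-1}\log(-\lambda)+l_0}{-\lambda}\Bigr]^{(N)}
+O(|\lambda|^{-N-\delta'}),
\]
where $C=0$ unless $z>0$. If $z\ne0$, then $l_{-1}=0$ and $l_0=\fp c\,\dd\xi$. If
$z=0$, then
\[
l_{-1}=\tfrac1m\int_{|\xi|=1}c\,\dd S,\qquad
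l_0=\fp c\,\dd\xi-\tfrac1m\int_{|\xi|=1}f^{\log}\,\dd S,
\]
where $f^{\log}(\xi)=\int_0^\infty\bigl(\frac{c(\xi)}{1+u}-f(\xi,-u)\bigr)du$.
\end{lemma}

\begin{proof}
Write $t=-\lambda$. By (2.1), the ball $|\xi|\le1$ contributes
$t^{-N}\int_{|\xi|\le1}c\,\dd\xi+O(|t|^{-N-\delta})$. Also by (2.1), $c$ is
homogeneous of degree $\varrho$ for $|\xi|\ge1$. So, with
$\gamma=\int_{|\xi|=1}c\,\dd S$, the finite part of $\int_{|\xi|\ge1}c\,\dd\xi$ is
$-\gamma/(mz)$ if $z\ne0$, and $0$ if $z=0$.

Put $\phi_N(u)=\int_{|\xi|=1}f^{(N)}(\xi,-u)\,\dd S$. It is bounded near $0$, and
equals $\gamma u^{-N}+O(|u|^{-N-\delta})$ at infinity. Polar coordinates and the
substitution $u=t|\xi|^{-m}$ give
\[
\int_{|\xi|\ge1}f^{(N)}(\xi,-t)\,\dd\xi
=\frac{t^{z-N}}m\int_0^tu^{N-z-1}\phi_N(u)\,du .
\tag{2.2}
\]
If $z>0$, the last integral is
$\int_0^\infty-\int_t^\infty=mC-\gamma t^{-z}/z+O(|t|^{-z-\delta})$. The constant
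$C$ does not depend on the ray, by Cauchy's theorem. If $z<0$, take
$0<\delta'<\min(\delta,-z)$. Then $\phi_N(u)-\gamma u^{-N}=O(|u|^{-N-\delta'})$ on
the whole ray, so the integral is $-\gamma t^{-z}/z+O(|t|^{-z-\delta'})$. In both
cases the coefficient of $t^{-N}$ in (2.2) is $-\gamma/(mz)$, as required.

If $z=0$, use (2.2) with $N=1$. We have
\[
\begin{aligned}
\int_0^t\phi_1(u)\,du
&=\gamma\log(1+t)-\int_0^t\Bigl(\frac\gamma{1+u}-\phi_1(u)\Bigr)du\\
&=\gamma\log t-\int_{|\xi|=1}f^{\log}\,\dd S+O(|t|^{-\delta}).
\end{aligned}
\]
This proves the case $N=1$, and differentiation gives the other $N$.
\end{proof}

Now let $d\in\{n-1,n\}$, and let $\tau$ be a bounded bilinear form on a pair of
Banach spaces $\mathcal E\times\mathcal F$. Consider smooth functions $a(x,\xi)$,
$a_{\sigma-j}(x,\xi)$ with values in $\mathcal E$, and $b(x,\xi,\lambda)$,
$b_{-m-k}(x,\xi,\lambda)$, $b_\infty(x)$ with values in $\mathcal F$. They are
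holomorphic in $\lambda\in V$ (large $\lambda$ in the case of $b$), and vanish for
$x$ outside a fixed compact subset of $\R^d$. With $\hat b$ the Fourier transform
in $x$, put
\[
(a\#b)(x,\xi,\lambda)=\int e^{ix\cdot\eta}\,
\tau\bigl(a(x,\xi+\eta),\hat b(\eta,\xi,\lambda)\bigr)\,\dd\eta .
\]
This is the usual exact formula for the symbol of a composition, with the product
replaced by $\tau$. Let $b'=b-(-\lambda)^{-1}b_\infty$, and
$b'_{-m-k}=b_{-m-k}-\delta_{k0}(-\lambda)^{-1}b_\infty$.

\begin{proposition}
Assume that for some $L\ge0$, and for all $\alpha$ and all $J,j,k\ge0$:
\begin{itemize}
\item[(A)] $\|\partial_\xi^\alpha(a-\sum_{j<J}a_{\sigma-j})\|
\lesssim\ang\xi^{L-J-|\alpha|}$;
\item[(B)] $\|D_x^\alpha(b'-\sum_{k<J}b'_{-m-k})\|
\lesssim\ang\xi^{L-J}|\lambda|^{-1-\delta}$ for large $\lambda$;
\item[(C)] $\tau(\partial_\xi^\alpha a_{\sigma-j},D_x^\alpha b_{-m-k})$ is
homogeneous of degree $\sigma-m-j-k-|\alpha|$ for $|\xi|\ge1$, and each
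$\partial_\lambda^iD_x^\alpha b_{-m-k}$ is bounded on $|\xi|=1$ as $\lambda\to0$.
\end{itemize}
Put $c=a\#b_\infty$, and let $c_{-d}$ be its homogeneous term of degree $-d$. Then
$\int(a\#b)^{(N)}\dd\xi$ has an expansion of the form {\rm(1.2)}, uniformly in $x$,
with
\[
l_{-1}=\tfrac1m\int_{|\xi|=1}c_{-d}\,\dd S,\qquad
l_0=\fp c\,\dd\xi-\tfrac1m\res_\tau(a,b^{\log}).
\]
Here $b^{\log}$ is given by {\rm(1.9)}, which converges in $\mathcal F$.
\end{proposition}

\begin{proof}
Let $u$ be $b_\infty$ or $|\lambda|^{1+\delta}b'$. Then
$\|\hat u(\eta,\xi)\|\lesssim\ang\eta^{-M}\ang\xi^L$ for every $M$, uniformly in
$\lambda$. As in \cite{KN}, expand $a(x,\xi+\eta)$ in $\eta$ by Taylor's formula,
and use $\ang{\xi+\theta\eta}^{L-J}\lesssim\ang\xi^{L-J}\ang\eta^{|L-J|}$ for
$0\le\theta\le1$. This gives
\[
a\#u=\sum_{|\alpha|<J}\tfrac1{\alpha!}\,\tau(\partial_\xi^\alpha a,D_x^\alpha u)
+O(\ang\xi^{2L-J}).
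\]
Insert the expansions (A) and (B), and put
\[
\begin{aligned}
f_i&=\sum_{j+k+|\alpha|=i}\tfrac1{\alpha!}\,
\tau(\partial_\xi^\alpha a_{\sigma-j},D_x^\alpha b_{-m-k}),\\
c_{\sigma-i}&=\sum_{j+|\alpha|=i}\tfrac1{\alpha!}\,
\tau(\partial_\xi^\alpha a_{\sigma-j},D_x^\alpha b_\infty).
\end{aligned}
\]
We obtain $c^{\rm r}:=c-\sum_{i<J}c_{\sigma-i}=O(\ang\xi^{2L-J})$ and
\[
a\#b=\sum_{i<J}f_i+(-\lambda)^{-1}c^{\rm r}
+O(\ang\xi^{2L-J}|\lambda|^{-1-\delta}).
\]
Fix $J>\max(2L,\sigma)+d$, differentiate in $\lambda$, and integrate in $\xi$. The
last two terms give $(-\lambda)^{-N}\int c^{\rm r}\,\dd\xi+O(|\lambda|^{-N-\delta})$.
By (B) and (C), Lemma 2.1 applies to $f_i$, with $\varrho=\sigma-i$ and with
$c_{\sigma-i}$ in (2.1). The finite parts of the $c_{\sigma-i}$ and the integral
of $c^{\rm r}$ add up to $\fp c\,\dd\xi$.

The case $z=0$ occurs only for $i=\sigma+d$. By (B) and (C), the integral (1.9)
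and its $x$-derivatives converge in $\mathcal F$. So it commutes with $\tau$, and
$\int_{|\xi|=1}f_{\sigma+d}^{\log}\,\dd S=\res_\tau(a,b^{\log})$.
\end{proof}

In the applications, $\delta=1/(2m)$, so that $|\lambda|^{-1-\delta}=\mu^{-m-1/2}$.
Condition (C) will always hold by the homogeneity of the terms and the estimates
(1.5), (1.8). For $\tau_1$ and $\tau_2$ one sees this by rescaling the normal
variables of integration. It remains to choose the spaces and check (A) and (B).

\section{The constants from $(PQ_\lambda)_+$, $L(P,Q_\lambda)$ and $GG_\lambda$}

We first note that, with $q_\infty=\chi^2$, and for all $J\ge0$ and large
$\lambda$,
\[
\Bigl|D_x^\beta\Bigl(q'-\sum_{k<J}q'_{-m-k}\Bigr)\Bigr|
\lesssim\ang\xi^{1/2-J}\mu^{-m-1/2}.
\tag{3.1}
\]
For $J\ge1$ this is weaker than (1.8). For $J=0$ it remains to estimate
$q'_{-m}=q_{-m}(x,\xi,\lambda)-q_{-m}(x,0,\lambda)$. Its $x$-derivatives are
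$O(\mu^{-m})$, and they are $O(|\xi|\mu^{-m-1})$ by the mean value theorem. The
geometric mean of these two bounds gives (3.1).

\begin{proposition}
$(PQ_\lambda)_+$ has a basic expansion, with $l_{-1}=\frac1m\int_X\res_xP\,dx$ and
$l_0=\int_X[\TR_xP-\frac1m\res_{x,0}(P\log P_1)]\,dx$.
\end{proposition}

\begin{proof}
The trace is $\int_{x_n>0}\int(p\#q)^{(N)}\dd\xi\,dx$, where $\tau=\tau_0$ and
$\mathcal E=\mathcal F$ is the space of matrices. Condition (A) holds since $p$ is
classical, and (B) is (3.1). Since $P\chi^2=P$, we have $c=\tr p$. Apply
Proposition 2.2 and integrate in $x$.
\end{proof}

\begin{proposition}
$GG_\lambda$ and $-L(P,Q_\lambda)$ have basic expansions, with $l_{-1}=0$ and
\[
l_0(GG_\lambda)=-\tfrac1m\res(GG_1^{\log}),\qquad
l_0(-L(P,Q_\lambda))=\tfrac1m\res L(P,\log P_1).
\]
\end{proposition}

\begin{proof}
We have $\Tr(GG_\lambda^{(N)})=\iint(\tilde g\#\tilde h)^{(N)}\dd\xi'dx'$ with
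$\tau=\tau_1$. Take $\mathcal E=L_\infty(\R_+\times\R_+)$,
$\mathcal F=L_1(\R_+\times\R_+)$ and $b_\infty=0$. By (1.5), the norm in (A) is
$O(\ang{\xi'}^{\sigma+1-J-|\alpha|})$, and the norm in (B) is
$O((|\xi'|+\mu)^{-m-1-J})$. So Proposition 2.2 applies, with $c=0$. The same
argument applies to $L(P,Q_\lambda)=G^+(P)G^-(Q_\lambda)$, with $\tilde g^+$ and
$\tilde h^-$ in place of $\tilde g$ and $\tilde h$.
\end{proof}

\section{The constant from $GQ_{\lambda,+}$}

\begin{proposition}
$GQ_{\lambda,+}$ has a basic expansion, with
$l_{-1}=\frac1m\int_{X'}\res_{x'}\tr_nG\,dx'$ and
\[
l_0=\int_{X'}\bigl[\TR_{x'}\tr_nG
-\tfrac1m\res_{x',0}\tr_n'(G(\log P_1)_+)\bigr]dx'.
\]
\end{proposition}

\begin{proof}
Taylor's formula, with $K$ large, gives
\[
G\OP(q)_+=\sum_{\nu<K}Gx_n^\nu\OP(q^{[\nu]})_++Gx_n^K\OP(q^{\rem})_+ .
\]
The operator $Gx_n^\nu$ has symbol-kernel $\tilde gy_n^\nu$. By (1.6), the $\nu$th
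term contributes
$\iint(\underline{\tilde gy_n^\nu}\,\#\,q^{[\nu]})^{(N)}\dd\xi'dx'$ to the trace,
with $\tau=\tau_2$. Use the norms
\[
\|u\|_{\mathcal E}=\int\ang{\xi_n}^{1/2}|u|\,d\xi_n,\qquad
\|v\|_{\mathcal F}=\sup_{\xi_n}\ang{\xi_n}^{-1/2}|v|,
\]
and take $b_\infty=q_\infty^{[\nu]}$. By (1.5), the norm in (A) is
$O(\ang{\xi'}^{\sigma+1/2-J-|\alpha|})$. By (3.1), the norm in (B) is
$O(\ang{\xi'}^{1/2-J}\mu^{-m-1/2})$. So Proposition 2.2 applies. By (1.6) for
constant $r$, the function $c$ is $\tr\tr_n$ of the symbol-kernel of
$Gx_n^\nu q_\infty^{[\nu]}$. The residues $\res_{\tau_2}$ add up to the third line
of (1.11).

For the remainder, let $k(x,y)$ be the kernel of $Gx_n^K$, extended by zero to
$y_n<0$. It has compact support. If $K$ is large, it has $n+1$ continuous
derivatives in $y\in\R^n$, because $\tilde gy_n^K$ has order $\sigma-K$ and vanishes
to order $K$ at $y_n=0$. The contribution to the trace is
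\[
\int_{x_n>0}\int\Bigl(\int e^{i(y-x)\cdot\xi}
\tr\bigl(k(x,y)\,(q^{\rem})^{(N)}(y,\xi,\lambda)\bigr)dy\Bigr)\dd\xi\,dx .
\]
By (3.1),
$(q^{\rem})^{(N)}=(-\lambda)^{-N}q_\infty^{\rem}+O(\ang\xi^{1/2}|\lambda|^{-N-\delta})$,
and the same holds for all $y$-derivatives. Use Fourier inversion on the first
part, and integrate by parts $n+1$ times in $y$ in the second. The contribution is
then
\[
(-\lambda)^{-N}\Tr(Gx_n^Kq_\infty^{\rem})+O(|\lambda|^{-N-\delta}).
\]
This trace is the absolutely convergent integral of $\tr\tr_n$ of the
symbol-kernel of $Gx_n^Kq_\infty^{\rem}$. Finally,
\[
\sum_{\nu<K}Gx_n^\nu q_\infty^{[\nu]}+Gx_n^Kq_\infty^{\rem}=G\chi^2=G .
\]
Hence the finite parts add up to $\TR_{x'}\tr_nG$, and the densities of $l_{-1}$
add up to $\frac1m\res_{x'}\tr_nG$.
\end{proof}

\section{The constant from $P_+G_\lambda$}

\begin{proposition}
$P_+G_\lambda$ has a basic expansion, with $l_{-1}=0$ and
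$l_0=-\frac1m\res(P_+G_1^{\log})$.
\end{proposition}

\begin{proof}
Put $H_\lambda=\chi G_\lambda\chi$. Expand $p$ by Taylor's formula and move the
powers of $x_n$ to the right, which does not change the kernel on the diagonal:
\[
\Tr(P_+H_\lambda^{(N)})
=\sum_{\nu<K}\Tr\bigl(\OP(p^{[\nu]})_+H_\lambda^{(N)}x_n^\nu\bigr)
+\Tr\bigl(\OP(p^{\rem})_+H_\lambda^{(N)}x_n^K\bigr).
\]
The symbols $p^{[\nu]}$ and $p^{\rem}$ inherit (1.7). Let $k_\lambda(x,y)$ be the
kernel of $H_\lambda^{(N)}x_n^K$, which has order $-mN-K$. Given $M$, (1.4) shows
that for large $K$ this kernel is $O(\mu^{-mN-1})$ in $C^M$, with fixed compact
support. The last trace is
$\int\tr[\OP(p^{\rem})_+k_\lambda(\cdot,y)](y)\,dy$. It is $O(\mu^{-mN-1})$, by the
Sobolev continuity in (I) and the Sobolev embedding theorem.

Now fix $\nu$, and write $p$ for $p^{[\nu]}$ and $\tilde h$ for $\tilde hy_n^\nu$.
For $0\le i\le\sigma$ put
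\[
p_i'(x',\xi)=\sum_{|\alpha|\le i}\tfrac1{\alpha!}
(\partial_{\xi'}^\alpha p_i)(x',0,1)\,\xi'^\alpha\xi_n^{i-|\alpha|},
\]
and put $p_i'=0$ for $i<0$. Let $p'=\sum p_i'$, $p''=p-p'$ and $p_i''=p_i-p_i'$. We
claim that
\[
|\partial_{\xi'}^\alpha p_i''|\lesssim\ang{\xi'}^{i+1-|\alpha|}\ang\xi^{-1}.
\tag{5.1}
\]
If $|\alpha|>i$ or $|\xi_n|\le\ang{\xi'}$, this follows from the usual symbol
estimates. Otherwise it is Taylor's estimate: by homogeneity and (1.7), $p_i'$ is
the Taylor polynomial of degree $i$ of $p_i$ at $\xi'=0$, for both $\xi_n\ge1$ and
$\xi_n\le-1$. Remainders of order $i<0$ also satisfy (5.1), by the symbol
estimates.

\emph{The part $p''$.} By (1.6), it contributes
$\iint(p''\#\underline{\tilde h})^{(N)}\dd\xi'dx'$ with $\tau=\tau_2$. Take
$\mathcal E=\mathcal F=L_2(\R)$ and $b_\infty=0$. By (5.1), the norm in (A) is
$O(\ang{\xi'}^{\sigma+1/2-J-|\alpha|})$. By (1.5), the norm in (B) is
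$O((|\xi'|+\mu)^{-m-1/2-J})$. Proposition 2.2 gives $l_{-1}=0$ and the density
$-\frac1m\res_{\tau_2}(p'',\underline{\tilde h^{\log}})$ for $l_0$. Here the
operation (1.9) commutes with $\tilde h\mapsto\underline{\tilde h}$, since it
converges in $L_1(\R_+\times\R_+)$.

\emph{The part $p'$.} This is a differential operator, present only when
$\sigma\ge0$. By Leibniz' formula, the composition has the symbol-kernel
\[
\sum_\alpha\tfrac1{\alpha!}(\partial_{\xi'}^\alpha p')(x',\xi',D_{x_n})
D_{x'}^\alpha\tilde h,
\]
which is parametric of order $\sigma-m$. Applying $\tr\tr_n$ to it and to its
terms, we get a function $f$ and terms $f_j$. Each $f_j$ is homogeneous of degree
$\sigma-m-j$ for all $\xi'$, and $f_j^{(N)}=O((|\xi'|+\mu)^{\sigma-mN-j})$ for all
$N\ge1$.

Let $j_0=\sigma+n-1$. The remainder $f^{(N)}-\sum_{j\le j_0}f_j^{(N)}$ is
$O((|\xi'|+\mu)^{-mN-n})$, so its $\xi'$-integral is $O(\mu^{-mN-1})$. For $j<j_0$,
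scaling and holomorphy show that $\int f_j^{(N)}\dd\xi'$ is a constant times
$(-\lambda)^{(j_0-j)/m-N}$. Since $n\ge2$, we have $f_{j_0}=O(\mu^{-m-1})$. So
Lemma 2.1 applies to $f_{j_0}$ with $c=0$ and $z=0$. It gives $l_{-1}=0$ and the
density $-\frac1m\int_{|\xi'|=1}f_{j_0}^{\log}\,\dd S$ for $l_0$.

Each summand of $f_{j_0}$ is a monomial in $\xi'$ times $\tr\tr_n$ of a parametric
symbol-kernel of order at most $-m-n+1\le-m-1$. By (1.4), that symbol-kernel is
absolutely integrable in $(x_n,t)$ for $y_n=x_n$, $\lambda=-t$, $|\xi'|=1$.
Fubini's theorem gives
$\int_{|\xi'|=1}f_{j_0}^{\log}\,\dd S=\res_{\tau_3}(p',\tilde h^{\log})$.

Summing the two parts over $\nu$ gives the fourth line of (1.11).
\end{proof}

\begin{remark}
The polynomial part does need its own argument. For $P=I$ and the Dirichlet
Laplacian on $\R^n_+$, the normal trace of $G_\lambda$ has symbol
$-\frac14(|\xi'|^2-\lambda)^{-1}$. This is not $O(|\lambda|^{-1-\delta})$, so it
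satisfies neither (B) with $b_\infty=0$ nor the second estimate in
\cite[(2.17)]{G5}.
\end{remark}

\section{Consequences}

\begin{proof}[Proof of Theorem 1.2]
Sum Propositions 3.1, 3.2, 4.1 and 5.1 over the localized pieces. This gives the
five basic expansions and their coefficients. In particular
$l_{-1}(BR_\lambda)=l_{-1}(BQ_{\lambda,+})=\frac1m\res B$. Moreover,
$l_0(BR_\lambda)$ is the right-hand side of (1.12), and $l_0(BQ_{\lambda,+})$ is the
sum of its first three terms.

It remains to identify $C_{-1},C_0$ with $l_{-1},l_0$. This step is standard
(cf.\ \cite{G4}), and we recall it. For $\max(\sigma+n,0)/m<\operatorname{Re}s<N$,
\[
\Tr(BP_{1,T}^{-s})=\frac{\Gamma(N)}{\Gamma(s)\Gamma(N-s)}
\int_0^\infty t^{N-1-s}\Tr\bigl(BR_{-t}^N(I-\Pi_0)\bigr)dt .
\]
The operator integral converges in trace norm by the Sobolev bounds in (I) and
(II). The part over $[0,1]$ is holomorphic for $\operatorname{Re}s<N$. On
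$[1,\infty[$ insert (1.2) and
$\Tr(BR_{-t}^N\Pi_0)=t^{-N}\Tr(B\Pi_0)+O(t^{-N-1})$. The integral then extends
meromorphically to $\operatorname{Re}s>-\min(\delta,1)$, and near $s=0$ it equals
\[
l_{-1}s^{-2}+\bigl(l_0-\alpha_Nl_{-1}-\Tr(B\Pi_0)\bigr)s^{-1}+O(1).
\]
The gamma factor is $s(1+\alpha_Ns+O(s^2))$. This proves (1.3) with
$C_{-1}=l_{-1}$ and $C_0=l_0$. The same calculation with $Q_{\lambda,+}$ in place
of $R_\lambda$ treats $\Tr(B(P_1^{-s})_+)$.
\end{proof}

\begin{remark}
The transmission property of the classical part of $\log P_1$, which holds for
even $m$ \cite[Lemma 2.1]{GG}, was not used in the proof. This is why odd orders,
for which \cite{G5} has partial results, need no extra work.
\end{remark}

\begin{remark}
The trace defect formula of \cite{G3}, an ingredient of the proof in \cite{G5}, is
now a corollary. Subtract the formulas for two auxiliary operators $P_1,P_2$ of
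orders $m_1,m_2$. The finite parts cancel, and only residues remain. For even
orders, $\Lambda=\frac1{m_1}\log P_1-\frac1{m_2}\log P_2$ is classical and has the
transmission property. Since
$B\Lambda_+=(P\Lambda)_+-L(P,\Lambda)+G\Lambda_+$, the first three terms give
\[
C_0(B,P_{1,+})-C_0(B,P_{2,+})=-\res(B\Lambda_+),
\]
with the residue of \cite{FGLS}.
\end{remark}

\begin{thebibliography}{FGLS}

\bibitem[B]{B} L. Boutet de Monvel, \emph{Boundary problems for
pseudo-differential operators}, Acta Math. 126 (1971), 11--51.

\bibitem[BS]{BS} J. Br\"uning and R. Seeley, \emph{Regular singular asymptotics},
Adv. Math. 58 (1985), 133--148.

\bibitem[FGLS]{FGLS} B. V. Fedosov, F. Golse, E. Leichtnam and E. Schrohe,
\emph{The noncommutative residue for manifolds with boundary}, J. Funct. Anal. 142
(1996), 1--31.

\bibitem[GG]{GG} A. Gaarde and G. Grubb, \emph{Logarithms and sectorial
projections for elliptic boundary problems}, Math. Scand. 103 (2008), 243--277.

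\bibitem[G1]{G1} G. Grubb, \emph{Functional Calculus of Pseudodifferential
Boundary Problems}, 2nd ed., Progress in Math. 65, Birkh\"auser, 1996.

\bibitem[G2]{G2} G. Grubb, \emph{A weakly polyhomogeneous calculus for
pseudodifferential boundary problems}, J. Funct. Anal. 184 (2001), 19--76.

\bibitem[G3]{G3} G. Grubb, \emph{On the logarithm component in trace defect
formulas}, Comm. Partial Differential Equations 30 (2005), 1671--1716.

\bibitem[G4]{G4} G. Grubb, \emph{Remarks on nonlocal trace expansion
coefficients}, arXiv:math/0510041.

\bibitem[G5]{G5} G. Grubb, \emph{The local and global parts of the basic zeta
coefficient for operators on manifolds with boundary}, Math. Ann. 341 (2008),
735--788. Numbers refer to arXiv:math/0611854.

\bibitem[GSc1]{GSc1} G. Grubb and E. Schrohe, \emph{Trace expansions and the
noncommutative residue for manifolds with boundary}, J. Reine Angew. Math. 536
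(2001), 167--207.

\bibitem[GSc2]{GSc2} G. Grubb and E. Schrohe, \emph{Traces and quasi-traces on the
Boutet de Monvel algebra}, Ann. Inst. Fourier 54 (2004), 1641--1696.

\bibitem[GS]{GS} G. Grubb and R. Seeley, \emph{Weakly parametric
pseudodifferential operators and Atiyah--Patodi--Singer boundary problems},
Invent. Math. 121 (1995), 481--529.

\bibitem[Gu]{Gu} V. Guillemin, \emph{A new proof of Weyl's formula on the
asymptotic distribution of eigenvalues}, Adv. Math. 55 (1985), 131--160.

\bibitem[KN]{KN} J. J. Kohn and L. Nirenberg, \emph{An algebra of
pseudo-differential operators}, Comm. Pure Appl. Math. 18 (1965), 269--305.

\bibitem[KV]{KV} M. Kontsevich and S. Vishik, \emph{Geometry of determinants of
elliptic operators}, in: Functional Analysis on the Eve of the 21st Century,
Vol.~1, Birkh\"auser, 1995, 173--197.

\bibitem[L]{L} M. Lesch, \emph{On the noncommutative residue for
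pseudodifferential operators with log-polyhomogeneous symbols}, Ann. Global Anal.
Geom. 17 (1999), 151--187.

\bibitem[PS]{PS} S. Paycha and S. Scott, \emph{A Laurent expansion for regularized
integrals of holomorphic symbols}, Geom. Funct. Anal. 17 (2007), 491--536.

\bibitem[S]{S} R. Seeley, \emph{The resolvent of an elliptic boundary problem},
Amer. J. Math. 91 (1969), 889--920.

\bibitem[Se]{Se} J. Seiler, \emph{Parametric pseudodifferential operators with
point-singularity in the covariable}, arXiv:1812.07251.

\bibitem[W]{W} M. Wodzicki, \emph{Local invariants of spectral asymmetry}, Invent.
Math. 75 (1984), 143--177.

\end{thebibliography}

\end{document}
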